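\documentclass[onecolumn,letterpaper]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\Nb}{\mathcal N}

\begin{document}

\title{Persistent Chaos on the Entire Attractor of Generalized Swift-Hohenberg Models with Mean Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Long simulations indicate that generalized Swift-Hohenberg models remain chaotic when the mean flow is strong, but a finite run cannot exclude a longer transient. We prove that the chaos is permanent for both standard forms of the nonlinearity, at small Prandtl number and for an open set of periodic boxes. The result is global: every trajectory on the global attractor has a leading Lyapunov exponent above a positive constant, so no steady, periodic or quasiperiodic state is linearly stable. The mean flow coupling and the damping parameter $c^2$ are arbitrary. When $c^2$ alone is then increased sufficiently, every solution relaxes to conduction or to straight rolls. The chaos consists of irregular bursts and reversals of the rolls, governed by a nearly explicit expanding map.
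\end{abstract}

\maketitle

\section{Introduction}

Rayleigh-B\'enard convection is a standard setting for the study of chaos in systems driven away from equilibrium. Its best known disordered state, spiral defect chaos~\cite{morris}, depends on a weak horizontal mean flow~\cite{chiam}. Swift-Hohenberg models that include this flow~\cite{manneville,greenside} produce similar patterns~\cite{xi}. Schmitz \textit{et al.}~\cite{schmitz} found, however, that these patterns eventually coarsen, which raised the question of whether the models can sustain chaos.

Karimi, Huang and Paul~\cite{karimi} integrated two such models for $10^6$ time units. They found no coarsening and a positive leading Lyapunov exponent when the mean flow is strong, and noted that still slower dynamics could not be excluded. Other studies have determined the stability of rolls~\cite{weliwita} and the flow around spirals~\cite{vitral}, but they do not settle the behavior at infinite time.

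Chaos has been proved for other dissipative equations, including Ginzburg-Landau~\cite{turaev}, Kuramoto-Sivashinsky~\cite{wilczak}, Navier-Stokes~\cite{cadiot} and periodically forced parabolic equations~\cite{lu}. There are also analytic constructions of Lorenz attractors~\cite{ovsyannikov}. These results are local in phase space. They exhibit a chaotic set, and leave open whether other initial conditions relax to a regular state. To exclude transience one must control the whole attractor.

In this paper we do this for both models of Ref.~\cite{karimi}, without truncation or numerical computation, in a regime of small Prandtl number. Two families of rolls and one mean flow mode then form a dissipative three-wave system of the type studied in Refs.~\cite{vyshkind,wersinger}. We take from Hughes and Proctor~\cite{hughes} the idea of reducing such a system to a one-dimensional map by joining slow and fast phases. Related bursts occur in truncated models of convection~\cite{kumar}, and the use of area expansion comes from the theory of Lorenz attractors~\cite{abs}. Our contribution is to find a parameter window in which the map expands everywhere, and to prove that it governs the entire attractor of the partial differential equations.

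Section~\ref{sec:approach} introduces the models and their scaling. Section~\ref{sec:results} states and proves the theorem, and Sec.~\ref{sec:conclusion} discusses its scope.

\section{Approach}
\label{sec:approach}

\subsection{The Generalized Swift-Hohenberg Models}

With $\{F,H\}=F_xH_y-F_yH_x$ and mean flow $\mathbf U=(\zeta_y,-\zeta_x)$, the equations are
\begin{align}
\partial_t\psi+\{\psi,\zeta\}&=L\psi+N[\psi],\qquad L=\epsilon-(\nabla^2+1)^2,\label{eq:psi}\\
[\partial_t-\sigma(\nabla^2-c^2)]\nabla^2\zeta&=g_m\{\nabla^2\psi,\psi\}.\label{eq:zeta}
\end{align}
Here $N=-\psi^3$ in the generalized Swift-Hohenberg (GSH) model and $N=-\psi^3-|\nabla\psi|^2\psi$ in Manneville's model. The mean flow is strong when the Prandtl number $\sigma$ or the damping $c^2$ is small.

The state $W=(\psi,\zeta)$ lies in $X=H^3\times H^2$, where $\zeta$ has zero mean. The nonlinear terms map $X$ smoothly into $H^1\times H^1$, which is the dual, relative to $X$, of the form domain $H^5\times H^3$ of the linear part. The equations therefore generate a smooth local semiflow $S_t$~\cite{henry}, and energy estimates can be made in $X$. The adjoint of the tangent equation has the backward uniqueness property~\cite{bardos}, so $DS_t(W)$ has dense range. The leading Lyapunov exponent is
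\begin{equation}
\lambda_1(W)=\limsup_{t\to\infty}\frac1t\ln\|DS_t(W)\|.
\end{equation}

We use a periodic box with sides $2\pi n_x/k$ and $2\pi n_y/l$, where $n_x,n_y$ are positive integers. The wavenumbers $k,l$ will be close to the edges $k_0,l_0$ of the unstable band, given by $k_0^2=1+\sqrt\epsilon$ and $l_0^2=1-\sqrt\epsilon$. Call $(\epsilon,n_x,n_y)$ \emph{admissible} if $0<\epsilon<1/4$ and the only vectors $(ik_0/n_x,jl_0/n_y)$, $i,j\in\mathbb Z$, with length in $[l_0,k_0]$ are $(\pm k_0,0)$ and $(0,\pm l_0)$.

For $n_x=n_y=1$, every $\epsilon\in(0,1/4)$ is admissible. For any coprime $n_x,n_y$, every sufficiently small $\epsilon$ is admissible, because $i^2/n_x^2+j^2/n_y^2=1$ forces $n_x$ to divide $i$. Arbitrarily large boxes are thus included.

\subsection{Scaling and Reduction}

Define $m$, $d$, $\beta$ and $B_0$ by
\begin{gather}
(1-l^2)^2-\epsilon=m(1-d),\qquad \sigma(k^2+l^2+c^2)=m(1+d),\nonumber\\
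\mu\equiv\epsilon-(k^2-1)^2=m\beta,\qquad \beta=\frac{n_0B_0^2m}{G},\qquad
G=\frac{g_mk^2l^2(k^2-l^2)}{2(k^2+l^2)},\label{eq:param}
\end{gather}
where $n_0=3/4$ for the GSH model and $n_0=(3+k^2)/4$ for Manneville's model. We work in the window
\begin{equation}
d_0/2<d<d_0,\qquad d<3-B_0<3d/2,\label{eq:window}
\end{equation}
with $d_0$ a small absolute constant. For given $d,B_0$ and small $\sigma$, the implicit function theorem solves Eq.~(\ref{eq:param}) for $(k,l)$ near $(k_0,l_0)$. Thus Eq.~(\ref{eq:window}) describes a nonempty open set of boxes. Both $m$ and $\beta$ are of order $\sigma$. Below, $C$ and $\gamma$ denote positive constants independent of $\sigma$, and all estimates are uniform in the window.

Set $\psi=m\phi/\sqrt G$, $\zeta=m\chi$ and $\tau=mt$, and write a dot for $\partial_\tau$. Then
\begin{equation}
\dot\phi=\frac1mL\phi-\{\phi,\chi\}+\frac{\beta N[\phi]}{n_0B_0^2},\qquad
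\dot\chi=\frac\sigma m(\nabla^2-c^2)\chi+\frac{g_m}G\nabla^{-2}\{\nabla^2\phi,\phi\}.\label{eq:scaled}
\end{equation}
With $\mathbf c(z)=(\cos z,\sin z)$ and $\mathbf s(z)=(\sin z,-\cos z)$, decompose orthogonally
\begin{equation}
\phi=\phi_0+\phi_\perp,\qquad \phi_0=b\cdot\mathbf c(kx)+a\cdot\mathbf c(ly),\qquad
\chi=\frac2{kl}\mathbf s(kx)^TM\mathbf s(ly)+\chi_\perp .
\end{equation}
Here $a,b\in\mathbb R^2$ and $M$ is a $2\times2$ matrix, measured in the Frobenius norm. Let $\Pi\phi=\phi_\perp$. Admissibility gives $L\le-\gamma(1-\nabla^2)^2$ on the range of $\Pi$.

Let $X_0$ be the invariant subspace in which only wavevectors $(ik,jl)$ occur, with $i+j$ odd for $\phi$ and even for $\chi$.

\begin{lemma}\label{lem:apriori}
For small $\sigma$ all solutions are global and there is a compact global attractor $\A$. In the scaled variables it is bounded in every Sobolev norm, uniformly in $\sigma$. Moreover $\A\subset X_0$, and on $\A$ one has $\phi_\perp=O(\beta)$ and $|b|\le B_0+O(\beta)$.
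\end{lemma}

\begin{proof}
Write $\langle\cdot\rangle$ for the spatial mean and $\|\cdot\|_j$ for the $H^j$ norm. In both models
\[
\tfrac12\partial_\tau\langle\phi^2\rangle\le\beta\langle\phi^2\rangle-\beta\langle\phi^2\rangle^2/(n_0B_0^2).
\]
Hence $\limsup\langle\phi^2\rangle\le n_0B_0^2$. Retaining the dissipation in this estimate shows that $\|\phi\|_2^2$ is integrable on bounded time intervals.

The two brackets in Eq.~(\ref{eq:scaled}) cancel in the derivative of $e=(g_m/G)\langle|\nabla\phi|^2\rangle+\langle|\nabla\chi|^2\rangle$, and the term $-\phi^3$ decreases $e$. Applying Ladyzhenskaya's inequality to the remaining term of Manneville's model gives
\[
\dot e+\gamma(\|\phi\|_3^2+\|\chi\|_2^2)\le C\|\phi\|_0^2+C\beta\|\phi\|_0\|\phi\|_1\|\phi\|_2\|\phi\|_3 .
\]
By the Young and Gronwall inequalities $e$ stays finite. The last term is also at most $C\beta\|\phi\|_0^2\|\phi\|_3^2$, so it is eventually absorbed on the left. This bounds $e$ at large times, uniformly in $\sigma$. The usual two-dimensional bootstrap~\cite{temam} bounds the higher norms and yields $\A$. It is uniform because reducing $m$ only strengthens the dissipation of $\phi_\perp$. Duhamel's formula then gives $\phi_\perp=O(\beta)$ in every norm on $\A$.

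At a point of $\A$ where $\langle\phi^2\rangle$ is largest, its time derivative vanishes. Therefore
\[
0\le\beta|b|^2(1-|b|^2/B_0^2)-(1-d-C\beta)|a|^2+C\beta^2 .
\]
So $|b|^2+|a|^2\le B_0^2+O(\beta)$ at that point, and hence throughout $\A$.

Finally, $X_0$ is the fixed space of the translations by $(i\pi/k,j\pi/l)$ with $i+j$ even, combined with $\phi\to(-1)^i\phi$. These symmetries fix $a$ and $b$. The difference between a solution on $\A$ and its image therefore has $\Delta\phi$ in the range of $\Pi$, and
\[
\partial_\tau(\|\Delta\phi\|_1^2+\|\Delta\chi\|_1^2)\le-\Big(\frac\gamma m-C\Big)\|\Delta\phi\|_3^2-\gamma\|\Delta\chi\|_2^2+C\|\Delta\phi\|_3\|\Delta\chi\|_1 .
\]
The difference decays exponentially and is bounded for all past times, so it is zero.
\end{proof}

From now on we work in $X_0$. The states with $\chi=0$ that are independent of $y$ form an invariant subspace. The equivariant center manifold theorem~\cite{vanderbauwhede}, applied there at $\mu=0$, gives an invariant disk $\phi_\perp=\Phi(b)$, $|b|\le4$. On it
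\begin{equation}
\dot b=\beta f_\beta(b),\qquad f_\beta=f+O(\beta^2),\qquad f(b)=b\,(1-|b|^2/B_0^2),
\end{equation}
and $\Phi=O(\beta^2)$, in both cases with any fixed number of derivatives. The steady states of the disk are the origin and a circle of straight rolls.

Replace $\phi_\perp$ by the variable $h$ defined by
\[
\phi_\perp=\Phi(b)+mL^{-1}\Pi\{\phi_0,\chi\}+mh .
\]
The middle term cancels the leading forcing of $\phi_\perp$, so $\dot h=m^{-1}Lh+O(1)$. Projecting Eq.~(\ref{eq:scaled}) and using
$\{\nabla^2\phi_0,\phi_0\}=-kl(k^2-l^2)\,[b\cdot\mathbf s(kx)]\,[a\cdot\mathbf s(ly)]$,
we find that the other equations are, up to $O(\beta)$,
\begin{equation}
\dot b=-Ma,\qquad \dot a=-(1-d)a+M^Tb,\qquad \dot M=-(1+d)M+ba^T,\label{eq:limit}
\end{equation}
together with free decay of $\chi_\perp$. This decay is faster than $1+d$, since $\epsilon<1/4$ implies $4l^2>k^2+l^2$.

The remainders are uniformly smooth maps from $X$ to $H^1\times H^1$. Apart from the term $\beta f_\beta$ in $\dot b$, they vanish on the disk. We call Eq.~(\ref{eq:limit}), with $\chi_\perp$ decaying and $h=0$, the \emph{limit system}. By Duhamel's formula the time-$\tau$ maps and their derivatives converge to those of the limit system as $\sigma\to0$. The convergence is uniform on bounded sets and for $\tau$ in compact subsets of $(0,\infty)$. Time derivatives of solutions on $\A$ converge as well.

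\section{Results}
\label{sec:results}

\begin{theorem}
There are absolute constants $d_0,\kappa>0$ with the following property. Choose either model, any $g_m>0$ and $c\ge0$, and an admissible $(\epsilon,n_x,n_y)$. If $\sigma$ is sufficiently small, then for every box in the window~(\ref{eq:window}):
\begin{enumerate}
\item[(a)] Every solution approaches the global attractor $\A$, and $\lambda_1(W)\ge\kappa\mu>0$ for every $W\in\A$.
\item[(b)] For every initial state $W\in X$ and every $t_w>0$, the exponent measured over time windows of length $t_w$ satisfies
\[
\liminf_{t\to\infty}\frac1t\int_0^t\frac1{t_w}\ln\|DS_{t_w}(S_{t'}W)\|\,dt'\ge\kappa\mu .
\]
\item[(c)] The initial states whose solutions converge to a steady state form a meagre set, and the topological entropy on $\A$ is positive.
\item[(d)] Fix also $c_1$ with $2+c_1^2\ge9(2+c^2)$. If $\sigma$ is sufficiently small and $c$ is replaced by $c_1$, with the box and all other parameters unchanged, then every solution tends to zero or to the circle of steady straight rolls.
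\end{enumerate}
\end{theorem}

The estimates are locally uniform in $\epsilon$, $g_m$ and $c$, so the chaotic regime is open in all parameters. The motion alternates between slow growth of the rolls $b$ and fast bursts of the mean flow. We first study the map formed from these two stages, and then show that it controls every trajectory on $\A$.

\subsection{The Return Map}

Let $X_+\subset X_0$ be the invariant subspace of states that are even under $(x,y)\to(-x,-y)$. There $a$ and $b$ are scalars and $M$ is diagonal. In the limit system $M_{22}$ decays, and with $a=u+v$, $M_{11}=u-v$ we obtain
\begin{equation}
\dot b=v^2-u^2,\qquad \dot u=(b-1)u+dv,\qquad \dot v=-(b+1)v+du .\label{eq:uv}
\end{equation}
The $b$ axis consists of equilibria. Their larger transverse eigenvalue is
\[
\omega(b)=\sqrt{|b|^2+d^2}-1,
\]
which vanishes at $|b|=p\equiv\sqrt{1-d^2}$. For $E>p$, let $\Gamma_E$ be the orbit that leaves $(E,0,0)$ with $u>0$. For $d>0$ it stays in the invariant region $u,v>0$. We show below that it ends at a point $(J(E),0,0)$.

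During slow growth from $b=B<p$, a perturbation first decays. It recovers its initial size at $E=\E(B)>p$, where
\begin{equation}
\int_B^{E}\frac{\omega(b)}{f(b)}\,db=0 .\label{eq:entryexit}
\end{equation}
This defines a decreasing homeomorphism $\E:[0,p]\to[p,B_0]$. The return map is $T(B)=|J(\E(B))|$.

Define $\alpha$ and $\kappa_0$ by requiring $f'+\alpha\omega=\kappa_0$ at both $b=0$ and $b=B_0$. By Eq.~(\ref{eq:window}),
\begin{equation}
\alpha=\frac3{\omega(B_0)+1-d},\qquad \kappa_0=\frac{\omega(B_0)-2(1-d)}{\omega(B_0)+1-d}>\frac d6 .
\end{equation}
Since the zeros of $f$ are simple, there is a smooth even function $\Psi$ with
\begin{equation}
f'=\kappa_0-\alpha\omega+f\Psi' .\label{eq:cohom}
\end{equation}
For $E=\E(B)$ put
\[
\Lambda_0(B)=\frac{|\omega(B)|}{\omega(E)}\,e^{\Psi(E)-\Psi(B)},\qquad \Lambda(B)=|J'(E)|\,\Lambda_0(B).
\]
Equations~(\ref{eq:entryexit}) and (\ref{eq:cohom}) give $|T'(B)|=\Lambda(B)\exp(\kappa_0\int_B^Edb/f)$ wherever $T\ne0$.

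\begin{lemma}\label{lem:map}
If $d_0$ is small, then $J$ is defined and $C^2$ on $(p,B_0]$, with $|J|<p$, and $\Lambda\ge1$ on $[0,p)$. Moreover $T([0,B_*])\subset[0,B_*)$ for all $B_*<p$ sufficiently close to $p$.
\end{lemma}

\begin{proof}
\emph{The limit $d=0$, $B_0=3$.} On the invariant plane $v=0$ the quantity $(b-1)^2+u^2$ is conserved, so $J(E)=2-E$. For $1<E<3$ both ends of $\Gamma_E$ are normally hyperbolic, and the final one is attracting. Hence $J$ persists and is smooth in $(E,d)$ over compact subsets of $(1,3)$~\cite{fenichel}.

A primitive of $\omega/f$ is $\ln[(3+b)^2/(b(3-b))]$. Also $\alpha=1$, $\kappa_0=0$ and $e^\Psi=(3+b)^3$ for $b\ge0$. Consequently
\begin{equation}
\E(B)=\frac{3-B}{1+B},\qquad T(B)=\frac{|3B-1|}{1+B},\qquad \Lambda_0(B)=\frac4{(1+B)^2}.\label{eq:explicit}
\end{equation}
As $d\to0$, $\Psi'$ stays bounded and converges for $b>0$, and the monotone function $\E$ converges uniformly. Near $B=p$ the Morse lemma shows that $\E$ and $\Lambda_0$ are smooth in $B$ and the parameters, with $\E'(p)=-1$ and $\Lambda_0(p)=1$. Thus $\Lambda_0$ converges to Eq.~(\ref{eq:explicit}) uniformly, and in $C^1$ near $p$. It remains to study $J$ near $E=1$ and $E=3$.

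\emph{Near $E=1$.} At $(1,0,0)$ the system~(\ref{eq:uv}) has an attracting center manifold with a stable foliation. Both depend on $d$ with any prescribed finite smoothness and respect the sign symmetries~\cite{fenichel}. On the manifold, $d(u^2)/db$ is a smooth function of $(b,u^2,d)$. It vanishes at $(b,u)=(p,0)$, and equals $-2(b-1)$ when $d=0$.

Let $H$ be the value of $u^2$ at $b=p$ on a solution of this scalar equation, extended to be constant on stable fibers. Then $H$ is a smooth first integral, equal to $(b-1)^2+u^2$ when $d=v=0$. On the axis $H=\xi(b)^2$, where $\xi$ is smooth, $\xi(p)=0$, and $\xi=b-1$ when $d=0$. Since $b$ decreases along the manifold when $u\neq0$, such an orbit ends where $\xi=-\sqrt H$. Hence $\xi(J)=-\xi(E)$. So $J$ is smooth up to $E=p$, $J'(p)=-1$, and $J\to2-E$ in $C^2$ there.

\emph{Near $E=3$.} The symmetry $(b,u,v)\to(-b,v,u)$ transports $H$ to a neighborhood of $(-1,0,0)$, which $\Gamma_E$ enters. Its value $H(E,d)$ on $\Gamma_E$ is smooth and equals $(3-E)^2$ at $d=0$. It is even in $d$ because of the symmetry $(v,d)\to(-v,-d)$. Thus
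\[
H(E,d)=(3-E)^2+d^2K(E,d)
\]
with $K$ smooth.

For $E=3$ and $d=0$ the orbit is $b=1-2\tanh2\tau$, $u=2\operatorname{sech}2\tau$. Along it, $z=\partial_dv$ satisfies $\partial_\tau(uz)=-2uz+u^2$. Since $\int_{-\infty}^\infty e^{2\tau}u^2d\tau=2\pi$ and $e^{2\tau}u\to4$, we get $z\to\pi/2$. The base point of the stable fiber therefore has $v=\pi d/2+O(d^3)$ and $b+p=O(d^2)$ when $E=3$. So $K(3,0)=\pi^2/4<3$, and for $d>0$ the base point has $v\ne0$ at all nearby $E$.

It follows that $\xi(-J)=-\sqrt{H}<0$, which gives $|J|<p$. If $3-E$ is small and at least $d$, differentiation gives
\begin{equation}
|J'(E)|=[1+O(d)]\frac{3-E}{\sqrt{(3-E)^2+Kd^2}}\ge\frac25 .\label{eq:nofold}
\end{equation}

\emph{Conclusion.} For $B$ near $0$ we have $\Lambda_0\ge3$, so $\Lambda\ge6/5$. For $B$ near $p$ we have $\Lambda(p)=1$ and $\Lambda'$ close to $-1$. In between, $\Lambda\to4/(1+B)^2>1$ uniformly. This proves $\Lambda\ge1$. Finally, $T(p)=p$ and $T'>1$ just below $p$, so $T(B)<B$ there. On the rest of the interval $T$ is bounded away from $p$, and the last assertion follows.
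\end{proof}

This explains the window~(\ref{eq:window}). The upper bound on $B_0$ keeps the motion away from the smooth fold of $J$ near $E=3$. The lower bound makes $\kappa_0$ positive.

\subsection{Slow Passages and Bursts}

We return to $X_0$ and $\sigma>0$. With $\rho(b)=(\sqrt{|b|^2+d^2}+d)^{-1}$, introduce the coordinates
\[
r=a+\rho M^Tb,\qquad w=(M-\rho\,ba^T,\ \chi_\perp,\ h),\qquad \eta=(r,w).
\]
The disk is $\eta=0$. For frozen $b$, Eq.~(\ref{eq:limit}) gives $\dot r=\omega r$ and $\dot w_1=-(1+d+\rho\,bb^T)w_1$, where $w_1$ is the first component of $w$. Near the disk we therefore have
\begin{align}
\dot b&=\beta f_\beta(b)+O(\beta\|\eta\|+\|\eta\|^2),\nonumber\\
\dot r&=\omega_\beta(b)\,r+O(\beta\|w\|+\|\eta\|^2),\label{eq:tube}\\
\tfrac12\partial_\tau\|w\|^2&\le-\|w\|^2+C(\beta+\|\eta\|^2)\|\eta\|^2 .\nonumber
\end{align}
The coefficient $\omega_\beta=\omega+O(\beta)$ is a scalar, by translation and reflection symmetry in $y$. The last line is the energy estimate in $X$. In it the $O(\|\eta\|)$ forcing of $h$ contributes only $C\beta\|\eta\|^2$, because $h$ is damped at a rate of order $1/\beta$.

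The remainders can be differentiated. Let $\Delta$ be a tangent vector or a difference of two solutions, and let $n$ bound their values of $\|\eta\|$. Then
\begin{align}
|\Delta\dot b|&\le C(\beta+n)\|\Delta\|,\nonumber\\
|\Delta\dot r-\omega\Delta r|&\le C(\beta+n)\|\Delta\eta\|+Cn|\Delta b|,\label{eq:diff}\\
\tfrac12\partial_\tau\|\Delta w\|^2&\le-\|\Delta w\|^2+C(\beta+n^2)\|\Delta\eta\|^2+Cn^2|\Delta b|^2 .\nonumber
\end{align}
Since $\omega\ge-1+d$, there is a gap between the rates of $(\Delta b,\Delta r)$ and of $\Delta w$. Given a small $\theta>0$, the following therefore hold in a sufficiently thin tube $\|\eta\|\le\delta_1$ when $\sigma$ is small.
\begin{itemize}
\item The cone $\|\Delta w\|\le\theta|(\Delta b,\Delta r)|$ is forward invariant. Outside it, $\|\Delta w\|$ decays at a rate of at least $1/2$.
\item The same statements hold for the state itself and the cone $\|w\|\le\theta|r|$.
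\item In $X_+$, any two tangent planes in the cone approach each other exponentially.
\end{itemize}

We choose constants in the order $d_0$, $\theta$, $\delta_1$, $B_*$, $\delta$, $\delta'$, $\sigma$, with $B_*$ close to $p$ and $\delta'\ll\delta\ll\delta_1$. Write $o(1)$ for a quantity that tends to zero when first $\sigma\to0$ and then $\delta\to0$. Put $E_*=\E(B_*)$.

\begin{lemma}\label{lem:passage}
Suppose that $|b|=B\le B_*$, $|r|=\delta$ and $\|w\|\le\theta\delta$ at time zero. Then either the solution tends to the origin with $\|\eta\|\le2\delta$ throughout, or $|r|$ first returns to $\delta$ at a time $\tau_1\ge\gamma/\beta$, with
\begin{equation}
|b(\tau_1)|=\E(B)+o(1),\qquad \int_0^{\tau_1}\!\|\eta\|\,d\tau\le C\delta,\qquad \int_0^{\tau_1}\!\omega\,d\tau=O(\delta+\beta\tau_1).\label{eq:passage}
\end{equation}
The constants do not depend on $\delta$ or $B$.

Suppose instead that a solution on $\A$ has $\|\eta\|\le\delta'$ and $|b|\notin[B_*,E_*]$. Then $\|\eta\|\le2\delta$ until $|r|$ reaches $\delta$, and at that time $E_*-o(1)\le|b|\le B_0+o(1)$. If this never happens, the solution tends to the origin or to the rolls.
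\end{lemma}

\begin{proof}
By Eq.~(\ref{eq:tube}), $\partial_\tau\ln\|\eta\|\le\omega+C(\beta+\|\eta\|)$. Inside the cone, $\partial_\tau\ln|r|=\omega+O(\beta+\|\eta\|)$.

Start with $|b|\le B_*$. While $|b|\le(B_*+p)/2$, $\eta$ decays exponentially, and its contribution to $\dot b$ has integral $O(\delta^2+\beta\delta)$. If this stage lasts forever, the solution tends to the origin. Otherwise it lasts at least $\gamma/\beta$ and leaves $\eta$ exponentially small in $1/\beta$.

Then $b$ follows the flow on the disk. Integrating the upper bound and using Eq.~(\ref{eq:entryexit}) shows that $\eta$ remains exponentially small until $|b|\ge\E(B)-o(1)$. Inside the cone, the two-sided formula shows that $|r|$ reaches $\delta$ by the time $|b|=\E(B)+o(1)$. These estimates are uniform for $B$ bounded away from zero. If $B$ is below a small fixed $B_1$, apply the first estimate from the time when $|b|=B_1$, and use $|b|\le B_0+o(1)$. Since $\E(B_1)\to B_0$ as $B_1\to0$, the estimates are uniform for all $B$.

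In the final stage $\omega\ge\gamma$, so $|r|$ grows exponentially inside the cone. This proves the bound on $\int\|\eta\|$. Integrating $\partial_\tau\ln|r|$ gives the last formula in Eq.~(\ref{eq:passage}).

For the second assertion, a solution with $|b|<B_*$ either tends to the origin or reaches the final stage, by the same upper bound. A solution with $|b|>E_*$ starts in that stage. There it either enters the cone and exits, or stays outside the cone, in which case $\eta\to0$ and it tends to the rolls.
\end{proof}

We call the motion in Eq.~(\ref{eq:passage}) a \emph{passage}, from an \emph{entry} to an \emph{exit}.

By Lemma~\ref{lem:map} there is a compact interval $\mathcal K$, containing $[E_*,B_0]$ in its interior, on which $|J|<B_*$ and $J'\ne0$. Let $E\in\mathcal K$. Since $u,v>0$ on $\Gamma_E$, this orbit approaches both of its ends along the $r$ direction, uniformly in $E$. For small $\delta$ it therefore crosses $r=\delta$ exactly twice, and the second crossing is an entry.

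The derivative $\partial_E\Gamma_E$ tends to $(1,0,0)$ and $(J',0,0)$ at the two ends. At both crossings, the tangent plane of the surface $\bigcup_E\Gamma_E$ thus lies strictly inside the cone. The map between the values of $b$ at the two crossings tends to $J$ in $C^1$ as $\delta\to0$.

We say that a \emph{burst} starts when $|r|=\delta$ and the state is close to a translate of the first crossing of some $\Gamma_E$, $E\in\mathcal K$. Here ``close'' means close enough for the solution to follow $\Gamma_E$ to an entry. This takes a time bounded independently of $\sigma$.

Every exit in Lemma~\ref{lem:passage} starts a burst. Indeed, before the exit the solution spends a time in the tube with $\omega\ge\gamma$ that diverges as $\sigma,\delta'\to0$. Any limit of exit states therefore lies on the unstable manifold of an equilibrium of the limit system. That manifold consists of translates of $\Gamma_E$. In particular, the exit of a passage converges to such a translate as $\sigma\to0$.

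Let $\Nb$ be the set where $\big||b|-p\big|\le\delta_1$ and $\|\eta\|\le\delta_1$.

\begin{lemma}\label{lem:cases}
A trajectory on $\A$ either alternates between bursts and passages for all large times, or tends to the origin or to the rolls, or eventually stays in $\Nb$. If no burst starts before a time $\tau_0$, then $\|\eta\|\le\delta_1$ for all $\tau\le\tau_0$.
\end{lemma}

\begin{proof}
In the limit system, $V=|b|^2+(|a|^2+|M|^2)/2$ satisfies
\[
\dot V=-(1-d)|a|^2-(1+d)|M|^2\le-2p|a||M|\le-2p|\dot b| .
\]
Since $V$ is bounded, there is a $\tau_*$, independent of small $\sigma$, such that every interval of length $\tau_*$ contains a time with $\|\eta\|\le\delta'$. If $|b|\notin[B_*,E_*]$ at such a time, Lemma~\ref{lem:passage} applies.

Otherwise, observe that $V-2p|b|+p^2=(|b|-p)^2+(|a|^2+|M|^2)/2$ is nonincreasing in the limit system. For $B_*$ close to $p$, the solution therefore stays in $\Nb$ for the next $\tau_*$ time units. Both assertions follow.
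\end{proof}

\subsection{Symmetry of the Attractor}

A map of one variable can describe the attractor only if the spatial phases of the modes are locked exactly. This needs proof, because a burst can take $b$ arbitrarily close to zero, where its direction is very sensitive to perturbations.

\begin{lemma}\label{lem:symmetry}
Every state on $\A$ is a translate of a state in $X_+$.
\end{lemma}

\begin{proof}
Inversion about a point $(x_0,y_0)$ is an isometric symmetry. It reflects $b$ and $r$ in the lines at angles $kx_0$ and $ly_0$, respectively. For any state there is thus an inversion $\I$ that fixes both $b$ and $r$. The difference $W-\I W$ is then zero or outside the cone. In the second case it was outside the cone throughout the preceding stay in the tube, and so it has been decaying at rate at least $1/2$.

If no burst starts before some time, Lemma~\ref{lem:cases} shows that this stay is infinitely long. The difference is bounded, so it vanishes, and it remains zero afterwards.

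Otherwise there are bursts at arbitrarily early times. Let $\I_j$ be such an inversion at the start of burst $j$, and let $s_j=\|W-\I_jW\|$ at that time. At the next entry, $\Delta=W-\I_jW$ has norm at most $Cs_j$. During the passage that follows, of length $\tau_1$, put
\[
Y^2=|\Delta b|^2+\delta^2\|\Delta\eta\|^2/|r|^2 .
\]
The rate $\omega$ cancels between Eqs.~(\ref{eq:tube}) and (\ref{eq:diff}), and $\|\eta\|\le2|r|\le2\delta$. Hence $\dot Y\le C(\beta+\delta)Y\le Y/4$. Since $Y=\|\Delta\|$ at both ends, $\|\Delta\|\le Ce^{\tau_1/4}s_j$ at the exit.

At the exit $|b|>p$ and $|r|=\delta$. The reflection lines of $\I_j$ and $\I_{j+1}$ therefore differ by angles of at most $Ce^{\tau_1/4}s_j$, where $C$ now depends on $\delta$. States on $\A$ are uniformly smooth, so $\|W-\I_{j+1}W\|\le Ce^{\tau_1/4}s_j$ at the entry. By the first paragraph this difference decays during the passage, and
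\[
s_{j+1}\le Ce^{-\tau_1/4}s_j\le s_j/2 ,
\]
because $\tau_1\ge\gamma/\beta$. The $s_j$ are bounded as $j\to-\infty$, so all of them vanish.
\end{proof}

\subsection{The Leading Lyapunov Exponent}

We now prove part (a). By Lemma~\ref{lem:symmetry} we may work in $X_+$, and we treat the three cases of Lemma~\ref{lem:cases} in turn. Since $DS_t$ has dense range, a tangent vector may be chosen in any nonempty open set at any later time.

\emph{Bursting trajectories.} During a passage, take two tangent vectors that span a plane in the cone, and put
\[
\Omega=|\Delta_1b\,\Delta_2r-\Delta_2b\,\Delta_1r|/|r| .
\]
The plane is a graph over $(\Delta b,\Delta r)$ with slope at most $\theta$. By Eq.~(\ref{eq:tube}), the numerator has logarithmic derivative $\beta f_\beta'+\omega_\beta+O(\beta\theta+\|\eta\|)$, and the denominator has logarithmic derivative $\omega_\beta+O(\beta\theta+\|\eta\|)$. Thus
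\begin{equation}
\partial_\tau\ln\Omega=\beta f'(b)+O(\beta\theta+\beta^2+\|\eta\|),\label{eq:area}
\end{equation}
with a constant independent of $\theta$, $B_*$ and $\delta$. Equations~(\ref{eq:cohom}), (\ref{eq:tube}) and (\ref{eq:passage}) give
\begin{equation}
\int_0^{\tau_1}\beta f'\,d\tau=[\kappa_0+O(\beta)]\beta\tau_1+\Psi(\E(B))-\Psi(B)+o(1).\label{eq:integral}
\end{equation}
This holds however long the solution lingers near the origin or the rolls.

At one entry, choose a plane in the cone spanned by $\dot W$ and a vector with $\Delta r=0$. Transport the plane by the tangent equation. At each later entry and exit, restore $\Delta r=0$ by subtracting a multiple of $\dot W$. This leaves $\Omega$ unchanged, and at those times
\[
\Omega=|\Delta b|\,|\dot r/r|=|\Delta b|\,[\,|\omega|+o(1)].
\]
Choose $\theta$ so that the $\beta\theta$ term in Eq.~(\ref{eq:area}) is below $\kappa_0\beta/8$. By Eqs.~(\ref{eq:area}) and (\ref{eq:integral}), a passage then multiplies $|\Delta b|$ by at least
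\[
[\Lambda_0(B)-o(1)]\exp(3\kappa_0\beta\tau_1/4).
\]

Planes in the cone approach each other exponentially. As $\sigma\to0$, the plane at the exit therefore converges to the tangent plane of $\bigcup_E\Gamma_E$, up to the sign symmetries. The following burst returns it to the cone and multiplies $|\Delta b|$ by $|J'(\E(B))|+o(1)$.

Now use $\Lambda\ge1$, the bound $\beta\tau_1\ge\gamma$, and the bounded duration of a burst. A complete cycle of duration $\tau_c$ multiplies $|\Delta b|$ by at least $\exp(\kappa_0\beta\tau_c/2)$. The projections along $\dot W$ are uniformly bounded, so the unprojected tangent vector grows at least as fast. In the time $\tau$, the exponent is at least $\kappa_0\beta/2$.

\emph{Trajectories that tend to the origin or to the rolls.} These steady states have the unstable eigenvalues $\beta$ and $\omega(B_0)+O(\beta)$, respectively. A tangent vector chosen in the unstable cone at a late time has exponent at least $\beta$.

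\emph{Trajectories that stay in $\Nb$.} By symmetry we may take $b$ near $+p$. The limit system has a double zero eigenvalue at $b=p$, $\eta=0$, and the rest of its spectrum lies below $-1$. The center manifold construction~\cite{vanderbauwhede} applies in a neighborhood independent of $\sigma$, because the Green's operator of the $h$ equation has norm $O(\beta)$. We take $\delta_1$ smaller than this neighborhood, and use a symmetric cutoff that keeps $\eta=0$ invariant. The limit set of the trajectory then lies on a two-dimensional manifold, on which
\[
\dot b=\beta f_\beta(b)-RP(b,R),\qquad \dot r=r\,Q(b,R),\qquad R=r^2 .
\]
As $\sigma\to0$ and then $d\to0$, Eq.~(\ref{eq:uv}) gives $P\to1/4$ and $Q\to b-1$, together with their first derivatives at $(p,0)$. For small $d_0$ and $\delta_1$ we thus have $|2Q_R-P_b|\le P/10$.

Orbits with $r=0$ leave $\Nb$, so $|r|$ is bounded away from zero on the limit set. On that set the long-time mean of $Q$ vanishes, and the mean of $RP$ equals that of $\beta f_\beta$. The divergence is
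\[
\beta f_\beta'+Q+R\,(2Q_R-P_b).
\]
Since $f'\approx2/3$ and $f\approx8/9$, its mean exceeds $\beta/2$. A plane in the cone, carried along the trajectory, becomes tangent to the center manifold. Its area therefore grows at a rate of at least $\beta/2$, and the exponent is at least $\beta/4$.

Since $\beta\tau=\mu t$ and $\kappa_0>d_0/12$, part (a) holds with $\kappa=d_0/24$. \qed

\subsection{Arbitrary Initial Conditions and Weak Mean Flow}

\begin{proof}[Proof of (b)]
The time averages along any solution accumulate on invariant probability measures $\nu$ supported on $\A$. The function $\ln\|DS_{t_w}\|$ is continuous. The subadditive ergodic theorem~\cite{kingman} and part (a) give
\[
\frac1{t_w}\int\ln\|DS_{t_w}\|\,d\nu\ge\int\lambda_1\,d\nu\ge\kappa\mu .\qedhere
\]
\end{proof}

\begin{proof}[Proof of (c)]
The steady states form a compact set, and each is linearly unstable by (a). Each has a neighborhood such that the solutions remaining in it lie on a closed piece of a center-stable manifold of positive codimension~\cite{henry}. Finitely many of these neighborhoods cover the steady states. The preimages of these pieces under $S_1,S_2,\dots$ are nowhere dense, because $DS_t$ has dense range. This proves the first claim.

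The map $T$ in Eq.~(\ref{eq:explicit}) sends $I_1=[7/33,9/31]$ onto $[1/10,3/10]$, and $T^2$ sends $I_2=[7/47,9/49]$ onto the same interval. The intervals $I_1,I_2$ are disjoint and lie in its interior. Consider a curve of entry states in $X_+$ along which $|b|$ sweeps $I_1$ or $I_2$. By Lemma~\ref{lem:passage}, after one or two cycles respectively it sweeps both.

By nested compactness, every sequence of these two intervals is realized by a solution. The cycle times are bounded, since the entry values of $|b|$ stay away from zero. The closure of these orbits is thus a compact forward invariant set of positive entropy. Its invariant measures are supported on $\A$, so the variational principle gives the second claim.
\end{proof}

\begin{proof}[Proof of (d)]
Keep the scaling defined with $c$. Lemma~\ref{lem:apriori} still holds, and the damping of $M$ in Eq.~(\ref{eq:limit}) becomes $\nu_1\ge9(1+d)-O(\sigma)$. Since $B_0^2<(3-d)^2<9(1-d^2)$, the quadratic form
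\[
-(1-d)|a|^2+2\,b\cdot Ma-\nu_1|M|^2
\]
is uniformly negative definite on $\A$. The remainders vanish on the disk. Hence $Z=|a|^2+|M|^2+\|\chi_\perp\|^2+\|h\|^2$ satisfies $\dot Z\le-(\gamma-C\beta)Z$ on $\A$, and must be zero there.

The attractor therefore lies in the disk, where $b$ moves radially from the origin to the rolls. The limit set of any solution is connected and chain recurrent, so it is the origin or is contained in the circle of rolls.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have shown that a sufficiently strong mean flow can make both the GSH model and Manneville's model permanently chaotic. The whole attractor is exponentially unstable, so there is no stable regular state to which a long transient could decay. Increasing $c^2$ in the same box removes the chaos. In the regime treated here, this turns the finite-time observations of Ref.~\cite{karimi} into statements that hold for all time and cover all initial conditions.

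The regime differs from that of the simulations. We require $\epsilon<1/4$, a small Prandtl number whose upper bound we have not computed, and a box that places two roll modes near the edges of the unstable band. The patterns on the attractor are periodic in space and disordered in time. We do not prove that spiral defect chaos persists at $\epsilon=0.7$ with $\sigma$ of order one, or that the chaos is extensive.

\begin{thebibliography}{99}
\bibitem{morris} S. W. Morris, E. Bodenschatz, D. S. Cannell, and G. Ahlers, Phys. Rev. Lett. \textbf{71}, 2026 (1993).
\bibitem{chiam} K.-H. Chiam, M. R. Paul, M. C. Cross, and H. S. Greenside, Phys. Rev. E \textbf{67}, 056206 (2003).
\bibitem{manneville} P. Manneville, J. Phys. (Paris) \textbf{44}, 759 (1983).
\bibitem{greenside} H. S. Greenside and M. C. Cross, Phys. Rev. A \textbf{31}, 2492 (1985).
\bibitem{xi} H.-W. Xi, J. D. Gunton, and J. Vi\~nals, Phys. Rev. Lett. \textbf{71}, 2030 (1993).
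\bibitem{schmitz} R. Schmitz, W. Pesch, and W. Zimmermann, Phys. Rev. E \textbf{65}, 037302 (2002).
\bibitem{karimi} A. Karimi, Z.-F. Huang, and M. R. Paul, Phys. Rev. E \textbf{84}, 046215 (2011); arXiv:1107.5554.
\bibitem{weliwita} J. A. Weliwita, A. M. Rucklidge, and S. M. Tobias, Phys. Rev. E \textbf{84}, 036201 (2011).
\bibitem{vitral} E. Vitral, S. Mukherjee, P. H. Leo, J. Vi\~nals, M. R. Paul, and Z.-F. Huang, Phys. Rev. Fluids \textbf{5}, 093501 (2020); arXiv:2006.00147.
\bibitem{turaev} D. Turaev and S. Zelik, Discrete Contin. Dyn. Syst. \textbf{28}, 1713 (2010); arXiv:1002.3406.
\bibitem{wilczak} D. Wilczak and P. Zgliczy\'nski, J. Differential Equations \textbf{269}, 8509 (2020).
\bibitem{cadiot} M. Cadiot, \textit{The Navier-Stokes equations are chaotic}, arXiv:2612.09214 (2026).
\bibitem{lu} K. Lu, Q. Wang, and L.-S. Young, Mem. Amer. Math. Soc. \textbf{224}, no.~1054 (2013).
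\bibitem{ovsyannikov} I. I. Ovsyannikov and D. V. Turaev, Nonlinearity \textbf{30}, 115 (2017); arXiv:1508.07565.
\bibitem{vyshkind} S. Ya. Vyshkind and M. I. Rabinovich, Sov. Phys. JETP \textbf{44}, 292 (1976).
\bibitem{wersinger} J.-M. Wersinger, J. M. Finn, and E. Ott, Phys. Rev. Lett. \textbf{44}, 453 (1980).
\bibitem{hughes} D. W. Hughes and M. R. E. Proctor, Physica D \textbf{46}, 163 (1990); Nonlinearity \textbf{3}, 127 (1990).
\bibitem{kumar} K. Kumar, P. Pal, and S. Fauve, Europhys. Lett. \textbf{74}, 1020 (2006).
\bibitem{abs} V. S. Afraimovich, V. V. Bykov, and L. P. Shilnikov, Dokl. Akad. Nauk SSSR \textbf{234}, 336 (1977).
\bibitem{henry} D. Henry, \textit{Geometric Theory of Semilinear Parabolic Equations} (Springer, Berlin, 1981).
\bibitem{bardos} C. Bardos and L. Tartar, Arch. Rational Mech. Anal. \textbf{50}, 10 (1973).
\bibitem{temam} R. Temam, \textit{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed. (Springer, New York, 1997).
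\bibitem{vanderbauwhede} A. Vanderbauwhede and G. Iooss, Dynamics Reported (N.S.) \textbf{1}, 125 (1992).
\bibitem{fenichel} N. Fenichel, J. Differential Equations \textbf{31}, 53 (1979).
\bibitem{kingman} J. F. C. Kingman, J. Roy. Statist. Soc. B \textbf{30}, 499 (1968).
\end{thebibliography}

\end{document}
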